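\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newcommand{\eps}{\varepsilon}
\newcommand{\load}{\mathrm{load}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\spn}{\mathrm{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Tight $3/2$-Approximation for Busy Time Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{busy time scheduling}, also known as offline \emph{MinUsageTime dynamic bin packing}, every job has a size and a fixed time interval. The jobs must be assigned to machines of unit capacity so as to minimize the total time during which machines are in use.

The problem contains \emph{bin packing}, so no polynomial-time algorithm has a ratio below $3/2$ unless P$=$NP. To our knowledge the best ratio so far is $4$, due to Ren and Tang [SPAA16]. For jobs of equal size it is $2$, a bound that goes back to Alicherry and Bhatia [ESA03].

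We close the gap with a polynomial-time $\frac32$-approximation for arbitrary sizes. This also breaks the barrier of $2$ for equal sizes. The main tool is a repacking lemma, similar in spirit to one for strip packing. It rounds any instance to a constant number of \emph{containers} per point in time, by placing discarded jobs in the space that other discarded jobs have vacated.
\end{abstract}

\section{Introduction}

This paper is about \emph{busy time scheduling}. Jobs with known start and end times have to be distributed over an unlimited supply of identical machines. A machine can run several jobs at once, up to its capacity, and it is paid for whenever it runs at least one.

Formally, the input is a set $J$ of $n$ jobs. Job $j$ has a rational size $s_j\in(0,1]$ and a half-open interval $I_j$ with rational endpoints, during which it is \emph{alive}. A set of jobs is \emph{feasible} if at every time its alive jobs have total size at most $1$. A \emph{schedule} partitions $J$ into feasible sets, one per machine. A machine is \emph{busy} when one of its jobs is alive, and the \emph{cost} of a schedule is the sum of the busy times of its machines. We write $OPT=OPT(J)$ for the minimum cost.

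The problem models energy use and server rental in data centers \cite{KSST10,LTC14,RT16}, as well as fiber minimization in optical networks \cite{WZ03,AB03}. When all intervals coincide it is bin packing, where it is NP-hard to tell two bins from three. Hence no ratio below $3/2$ is possible in polynomial time unless P$=$NP.

The first results concern jobs of a common size $1/g$. Winkler and Zhang \cite{WZ03} proved NP-hardness already for $g=2$. Alicherry and Bhatia \cite{AB03} and Kumar and Rudra \cite{KR05} gave $2$-approximations, and Flammini et al.~\cite{F10} showed that a simple greedy rule has ratio at most $4$. For arbitrary sizes, Khandekar et al.~\cite{KSST10} obtained ratio $5$, which Ren and Tang \cite{RT16} lowered to $4$. Buchbinder et al.~\cite{BFMMN21} gave further offline algorithms, with improved guarantees when the average load is high. We know of no absolute ratio below $4$ for arbitrary sizes, or below $2$ for equal sizes and general $g$.

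\subsection{Our contribution and techniques}

We give a polynomial-time $\frac32$-approximation for arbitrary sizes (Theorem~\ref{thm:main}), which matches the lower bound.

The general idea of repacking appears in the pseudo-polynomial-time algorithm for strip packing by G\'alvez, Grandoni, Ingala and Khan \cite{GGIK18}. In their structural argument some rectangles are sliced and discarded. Since rearranging the packing preserves the free area, part of the discarded slices can be \emph{repacked} into it, and the rest then fit into a single extra box. The result is a packing into a constant number of containers, found by dynamic programming. Our algorithm for bounded load has a similar outline, with an extra machine in place of the extra box. Jobs cannot be moved horizontally, so the repacking step needs a different proof.

Suppose that the jobs alive at any time have total size at most $L$. We build a hierarchy of time windows with about $1/\delta$ levels. At each level we discard jobs of load $O(\delta L)$ and put the others into few containers. Summed over the levels, this could discard the whole instance. However, a discarded job leaves a hole that spans entire windows of the next level, and the jobs discarded there can be repacked into such holes. Thus almost all the space spent at one level is recovered at the next, and one spare container of height $O(\delta L)$ serves all the levels.

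We use this repacking lemma in two ways. If $L$ is a constant, it lets a dynamic program match the optimum up to one extra machine. That machine can be kept idle whenever the optimum runs only one, which gives the factor $3/2$. If $L$ is large, we apply the lemma to the fractional \emph{machines} of a linear program, and so round the program almost without loss. Harmonic weights \cite{LL85} and a greedy form of Round-and-Approx \cite{BCS09} then give a ratio of about $1.53$. To get below $3/2$, we show that the instances that are bad for this method gain from pairing two size classes, in the spirit of Refined Harmonic \cite{LL85}. A shifting argument combines the two regimes.

\subsection{Related work}

The closest relative of our repacking lemma is the boxing technique of Buchsbaum et al.~\cite{BKKRT04} for dynamic storage allocation. From it we take the grouping, by both endpoints, of jobs that share a point in time. Their additive error grows with the logarithm of the number of jobs that fit on top of each other in a box. We need bounds that do not depend on the job sizes, and containers that fit into any given schedule.

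Mertzios et al.~\cite{MSVWZ15} improved the ratio for equal sizes on special families of intervals. If jobs may be shifted between a release time and a deadline, ratio $5$ is known for arbitrary sizes \cite{KSST10} and ratio $3$ for equal sizes \cite{CKM17}. For online versions see \cite{LTC14,RT16,AV17}. Minimizing the number of machines instead of their busy time gives Round-UFP with uniform capacities, studied by Kar, Khan and Wiese \cite{KKW22}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and collects standard tools, and Section~\ref{sec:repack} proves the repacking lemma. Sections~\ref{sec:low} and~\ref{sec:high} treat bounded and large load. Section~\ref{sec:final} puts them together, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries and notations}\label{sec:prelim}

The endpoints of the jobs cut the time axis into $m<2n$ elementary intervals. We call them \emph{times} and number them $1,\dots,m$. From now on an \emph{interval} is a set of consecutive times, and its \emph{endpoints} are its first and last time. Time $t$ has length $\ell_t>0$, and $\ell(X)=\sum_{t\in X}\ell_t$.

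For a set $S$ of jobs, $\load(S,t)$ is the total size of its jobs alive at $t$. We put $\load(S)=\max_t\load(S,t)$ and $\spn(S)=\ell(\bigcup_{j\in S}I_j)$. The set of jobs of $S$ contained in an interval $W$ is $S[W]$. For a schedule $\sigma$, let $\sigma(t)$ be the number of machines busy at $t$, so that $\cost(\sigma)=\sum_t\ell_t\sigma(t)$. The \emph{gaps} of a set $X$ of times in an interval $W$ are the maximal intervals in $W\setminus X$.

Two simple facts will be used repeatedly.
\begin{itemize}
\item[(F1)] An interval that contains $t$ and meets $X$ contains the last time of $X$ that is $\le t$ or the first that is $\ge t$. In particular, if every job of $S$ is alive at some time $t$ with $\load(S,t)\le x$, then $\load(S)\le 2x$.
\item[(F2)] Given weights on the times with sum at most $x$, we can select at most $x/y$ times so that each gap has weight at most $y$. To do so, sweep from the left and select a time whenever the weight accumulated since the last selection exceeds $y$.
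\end{itemize}

\subsection{First-Fit}

By \emph{First-Fit} we mean the rule that takes the jobs in order of their first time, and puts each on the first machine that has room for it at that time. The result is feasible, because the load of the jobs already placed can only decrease afterwards.

\begin{lemma}\label{lem:ff}
A set of jobs of load at most $L$ can be scheduled on at most $4L+1$ machines.
\end{lemma}
\begin{proof}
Run First-Fit separately on the jobs of size more than $1/2$ and on the others. In both runs, a machine is opened only at a time when all earlier machines have load more than $1/2$. So the runs use at most $2L$ and $2L+1$ machines.
\end{proof}

\subsection{Slicing}

A \emph{fractional assignment} of jobs to bins gives each job $j$ shares $x_{j,c}\ge0$ with $\sum_c x_{j,c}=1$. One may think of $j$ as cut into slices that all have interval $I_j$. The load of bin $c$ at $t$ is $\sum_{j:t\in I_j}s_jx_{j,c}$. The next lemma undoes the slicing. It rests on balanced colorings of intervals (see \cite{AHLMS11}).

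\begin{lemma}\label{lem:round}
For every $\eta\in(0,1]$ and $k\in\mathbb N$ there is a $B\ge1$ with the following property. Suppose each bin has an interval, and each time lies in at most $k$ of these intervals. Let $x$ fractionally assign jobs of size at most $\mu$ to bins whose intervals contain theirs. Then in polynomial time we can assign each job $j$ to one bin $c$ with $x_{j,c}>0$, so that at every time the load of each bin is at most $(1+\eta)$ times its load under $x$, plus $B\mu$.
\end{lemma}
\begin{proof}
First, a family of intervals with $N(t)$ members containing $t$ can be split into $q$ parts, each with at most $\lceil N(t)/q\rceil$ members containing $t$, for all $t$. Indeed, interval matrices are totally unimodular, so the vector with all entries $1/q$ can be rounded to a part whose count at each $t$ is $\lfloor N(t)/q\rfloor$ or $\lceil N(t)/q\rceil$. The remaining counts satisfy $\lceil N'(t)/(q-1)\rceil\le\lceil N(t)/q\rceil$, and we continue by induction.

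Color the bins with $k$ colors so that bins of one color have disjoint intervals. A job has a positive share in at most one bin of each color $u$; call this share $x_{j,u}$. Let $q=\lceil 3k/\eta\rceil$. Writing down each color $u$ exactly $\lfloor(q+k)x_{j,u}\rfloor$ times gives at least $q$ entries, and the first $q$ form the \emph{list} of $j$. Round each size up to the form $\mu(1+\eta/3)^{-i}$ with $i\ge0$, and group the jobs by list and rounded size. Split each group into $q$ parts as above, and send part $r$ to the $r$-th color of the list.

Consider a group of rounded size $z$ whose list contains $u$ exactly $e$ times. It puts load at most $ez(N(t)/q+1)$ on color $u$ at $t$, and $e/q\le(1+\eta/3)x_{j,u}$ for each of its jobs. Summing over the groups gives at most $(1+\eta/3)^2\le1+\eta$ times the fractional load, plus $qk^q(1+3/\eta)\mu$.
\end{proof}

\subsection{Filling a single machine}

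We use the approximation scheme for unsplittable flow on a path, in the special case of uniform capacities.

\begin{theorem}[Grandoni, M\"omke and Wiese \cite{GMW22}]\label{thm:ufp}
For every fixed $\eta>0$, given jobs with nonnegative profits, one can find in polynomial time a feasible subset whose profit is at least $1/(1+\eta)$ times the maximum.
\end{theorem}

\section{A repacking lemma}\label{sec:repack}

A \emph{container} $c$ consists of a height $h_c\ge0$, an interval $H_c$ called its \emph{hull}, and a possibly empty interval $K_c\subseteq H_c$ called its \emph{core}. The following lemma sandwiches an instance between the two: the jobs fit into the hulls, and the cores fit into the space occupied by the jobs. Here sizes may be arbitrary positive rationals.

\begin{lemma}[Repacking Lemma]\label{lem:repack}
For every $\eta\in(0,1]$ there is a $C$ such that, given a set $S$ of jobs with $\load(S)\le L$, we can compute in polynomial time a set of containers and a fractional assignment of $S$ to them with the following properties.
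\begin{enumerate}
\item[(a)] Each time lies in at most $C$ hulls.
\item[(b)] For each $t$, the containers with $t\in H_c\setminus K_c$ have total height at most $\eta L$.
\item[(c)] Job $j$ has a positive share in $c$ only if $I_j\subseteq H_c$, and the load of $c$ never exceeds $h_c$.
\item[(d)] Each container with $K_c\neq\emptyset$ has a set of \emph{witnesses} in $S$, of total size $h_c$, whose intervals contain $K_c$. Containers with a common witness have disjoint cores.
\end{enumerate}
\end{lemma}

By (d), the containers with $t\in K_c$ have total height at most $\load(S,t)$.

\begin{proof}
Scale the sizes so that $L=1$. Let $\delta=1/\lceil5/\eta\rceil$ and $D=1/\delta+1$.

\medskip\noindent\emph{Windows.}
We build a tree of intervals, called \emph{windows}. The root is $\{1,\dots,m\}$ and has level $1$. Given a window $W$, let $p_1=\min W$. Let $p_{i+1}$ be the first time $t>p_i$ in $W$ such that the jobs of $S[W]$ containing both $p_i$ and $t$ have total size less than $\delta$, and stop if there is none. Call the $p_i$ \emph{markers}. Each gap $G$ of the markers is contained in jobs of $S[W]$ of total size at least $\delta$ that also contain the preceding marker. Hence
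\begin{equation}\label{eq:progress}
\load(S[G])\le\load(S[W])-\delta .
\end{equation}

A \emph{long job of $W$} is a job of $S[W]$ that contains two markers. If it meets $p_i$ or the gap after $p_i$, it contains one of the pairs $\{p_{i-1},p_i\}$, $\{p_i,p_{i+1}\}$, $\{p_{i+1},p_{i+2}\}$. So the long jobs meeting any one marker or gap have total size less than $3\delta$. Each long job has at most one endpoint in a given gap. By (F2), we can add at most $3/\delta$ times in each gap and obtain a set $T_W$ with this property: for each gap $G$ of $T_W$ in $W$, the long jobs that meet $G$ without containing it have total size at most $\delta^2$.

The gaps of $T_W$ in $W$ are the children of $W$. By \eqref{eq:progress}, there are at most $D$ levels. For each job $j$ there is exactly one window $W$ with $I_j\subseteq W$ and $I_j\cap T_W\ne\emptyset$. If $j$ is not a long job of this window, we call it a \emph{short job of $W$}. It then contains at most $Q=1+6/\delta$ times of $T_W$.

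\medskip\noindent\emph{Short jobs.}
For $p\in T_W$, the \emph{clique} of $p$ consists of the short jobs of $W$ whose first time in $T_W$ is $p$. Its total size is at most $1$. At any time, at most $2Q$ cliques per level have an alive job, so at most $2QD$ cliques do in all.

Let $\nu=\delta/(2QD)$ and fix a clique. Apply (F2) to the left endpoints of its jobs, weighted by size, with $y=\nu$. This splits the clique into at most $2/\nu+1$ \emph{left classes}, one for each selected time and one for each gap. The class of a gap has total size at most $\nu$. Define \emph{right classes} in the same way. Each nonempty intersection of a left class and a right class gets a container. Its hull is the union of the intervals of these jobs, its core is their intersection, and its height is their total size. These jobs are assigned to it and are its witnesses.

Suppose $t\in H_c\setminus K_c$ for such a container, say with $t<p$. Then its left class has a left endpoint $\le t$ and another one $>t$, so it is the class of the gap containing $t$. Thus each clique contributes at most $\nu$ to the sum in (b), and all cliques together at most $\delta$.

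\medskip\noindent\emph{Long jobs.}
Create one \emph{spare} container with hull $\{1,\dots,m\}$, empty core and height $4\delta$. For each child $G$ of a window $W$, create the \emph{hole} of $G$. This is a container with core and hull $G$. Its witnesses are the long jobs of $W$ that contain $G$, and its height is their total size. Now (a) holds with $C=2QD(2/\nu+1)^2+D+1$. Property (b) holds because $5\delta\le\eta$, and (d) because the children of a window are disjoint.

It remains to repack the long jobs into the holes and the spare container. We go down the tree and give each window $W$, say of level $i$, a \emph{budget} $b_W(c)\ge0$ in every hole or spare container $c$ whose hull contains $W$. We maintain that
\begin{itemize}
\item at each time of $W$, the long jobs of proper ancestors of $W$ put load at most $h_c-b_W(c)$ on $c$;
\item the total budget $\beta_W=\sum_cb_W(c)$ is at least $4\delta-(i-1)\delta^2$, and hence at least $3\delta$.
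\end{itemize}
The root has budget $4\delta$ in the spare container. Give every long job of $W$ the share $b_W(c)/\beta_W$ in $c$. These jobs have load less than $3\delta\le\beta_W$, so they add at most $b_W(c)$ to the load of $c$.

For a child $G$ of $W$, let $z<3\delta$ be the total size of the long jobs of $W$ that meet $G$. Set $b_G(c)=(1-z/\beta_W)\,b_W(c)$ for the containers available to $W$, and let the budget of $G$ in its own hole be the full height of that hole. The first condition then holds for $G$. The hole has height at least $z-\delta^2$, so
\[
\beta_G\ \ge\ (\beta_W-z)+(z-\delta^2)\ =\ \beta_W-\delta^2 .
\]
This proves (c). There are at most $Dm$ windows, and the depth is constant, so the running time and all bit lengths are polynomial.
\end{proof}

\section{Instances of bounded load}\label{sec:low}

In this section $k$ is a constant, and we prove the following.

\begin{lemma}\label{lem:low}
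Suppose that $J$ has a schedule $\sigma$, unknown to the algorithm, with $\sigma(t)\le k$ for all $t$. Then we can compute in polynomial time a schedule of cost at most $\cost(\sigma)+\ell(\{t:\sigma(t)\ge2\})$.
\end{lemma}

\subsection{Scheduling with one extra machine}

We first allow the extra machine to be busy throughout. In return, we respect a given \emph{preload}. This is a feasible assignment of some further jobs, of arbitrary sizes, to the machines $1,\dots,k$.

\begin{lemma}\label{lem:extra}
There is a polynomial-time algorithm that receives an interval $W$, a preload, and a set $S$ of jobs contained in $W$ with $\load(S)\le k$. It either fails or feasibly extends the preload to $S$ on the machines $1,\dots,k+1$. If some feasible extension on the machines $1,\dots,k$ has total busy time $Z$ within $W$, then the algorithm does not fail, and its total busy time within $W$ is at most $Z+\ell(W)$.
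\end{lemma}
\begin{proof}
We consider only the times in $W$. Let $\xi=1/(20k)$. Take $C$ from Lemma~\ref{lem:repack} for $\eta=\xi/k$, and $B$ from Lemma~\ref{lem:round} for $\eta=\xi$ and $k+1$ bins. Put $\gamma=\xi/(Ck)$ and $\mu=\xi/B$. A job of $S$ is \emph{small} if its size is at most $\mu$, and \emph{large} otherwise.

Apply Lemma~\ref{lem:repack} to the small jobs with $L=k$. For each container $c$ with nonempty core, create $\max\{0,\lceil h_c/\gamma\rceil-k\}$ \emph{chunks}, which are artificial jobs of size $\gamma$ and interval $K_c$. Their total size lies between $h_c-k\gamma$ and $h_c$.

\medskip\noindent\emph{The dynamic program.}
Take an extension of busy time $Z$, and let $h_{c,u}$ be the total size of the witnesses of $c$ that it puts on machine $u$. Since $\sum_u\lfloor h_{c,u}/\gamma\rfloor\ge\lceil h_c/\gamma\rceil-k$, we can distribute the chunks of $c$ with total size at most $h_{c,u}$ on each $u$. By (d), replacing the small jobs by the chunks in this way does not raise the load of any machine at any time. So the preload extends to the large jobs and the chunks, on $k$ machines, with busy time at most $Z$.

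At any time at most $k/\mu+k/\gamma$ large jobs and chunks are alive. Hence a cheapest such extension can be found by a left-to-right dynamic program, whose state at $t$ is the assignment of these constantly many items. If there is no extension, we fail. Otherwise, let ``busy'' and ``idle'' refer to the extension found.

\medskip\noindent\emph{From chunks to slices.}
Call a chunk of $c$ \emph{good} if its machine is busy throughout $H_c$, and \emph{bad} otherwise. For each good chunk of $c$, send a fraction $\gamma/h_c$ of every slice in $c$ to the machine of that chunk. Send everything else to machine $k+1$. By (b) and (c), the machines $1,\dots,k$ now have load at most $1+\xi$.

On machine $k+1$ at time $t$, the containers with $t\in H_c\setminus K_c$ contribute at most $\xi$. A container with $t\in K_c$ contributes at most $k\gamma$ plus the size of its bad chunks. Suppose such a container has a bad chunk on machine $u$. By (F1), $H_c$ contains the idle time of $u$ nearest to $t$ on the left or on the right. This time is not in $K_c$, where the chunk keeps $u$ busy. There are at most $2k$ such times over all machines, so by (b) these bad chunks have total size at most $2k\xi$. The load of machine $k+1$ is therefore at most $\xi+Ck\gamma+2k\xi=(2k+2)\xi$.

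\medskip\noindent\emph{From slices to jobs.}
Apply Lemma~\ref{lem:round} to the small jobs, with the $k+1$ machines as bins. Afterwards machine $k+1$ has load at most $(4k+5)\xi$, and each other machine has load at most $(1+\xi)^2+\xi\le1+4\xi$. A small job goes to a machine $u\le k$ only if $u$ was already busy throughout its interval.

Finally, from each machine $u\le k$ remove an inclusion-minimal set $E_u$ of small jobs that makes it feasible. By minimality, each job of $E_u$ is alive at a time $t$ with $\load(E_u,t)<4\xi+\mu\le5\xi$. So $\load(E_u)\le10\xi$ by (F1). Move all the sets $E_u$ to machine $k+1$, whose load becomes at most $(14k+5)\xi\le1$. This machine is busy for at most $\ell(W)$, and the others for at most $Z$ in total.
\end{proof}

\subsection{Times with a single busy machine}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
The maximal busy intervals of the machines of $\sigma$ can be colored with $k$ colors so that intervals of one color are disjoint. So we may assume that $\sigma$ uses only the machines $1,\dots,k$. Add dummy times $0$ and $m+1$, at which no job is alive.

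We build an acyclic graph. It has a node $(a,u)$ for each time $a$ with $\load(J,a)\le1$ and each $u\le k$. This node stands for the decision to put all jobs alive at $a$ on machine $u$. Consider two nodes $(a,u)$ and $(b,v)$ with $a<b$ whose decisions are consistent and together form a feasible preload. Run Lemma~\ref{lem:extra} on $W=\{a+1,\dots,b-1\}$ and $S=J[W]$; if $W$ is empty, there is nothing to do. Unless the algorithm fails, add an arc between the two nodes. Its cost is the busy time obtained within $W$, plus $\ell_b$ if some job is alive at $b$.

Consider a path from $(0,1)$ to $(m+1,1)$. A job that is alive at several of its nodes is alive at consecutive ones, so all of them give it the same machine. Every other job is assigned by exactly one arc. A job alive between two consecutive nodes belongs to the preload or to the set $S$ of their arc. Hence the path yields a feasible schedule of the same cost. We return the schedule of a cheapest path.

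The times with $\sigma(t)\le1$, with the machines that $\sigma$ uses there, define one such path. By Lemma~\ref{lem:extra}, it costs at most $\cost(\sigma)+\ell(\{t:\sigma(t)\ge2\})$.
\end{proof}

\section{Instances of large load}\label{sec:high}

For large load we need a ratio strictly below $3/2$, but we can afford an additive error.

\begin{lemma}\label{lem:high}
For every $\eta\in(0,1]$ there is an $L(\eta)$ such that, given $L\ge L(\eta)$ and an instance $J$ with $\load(J)\le L$, we can compute in polynomial time a schedule of cost at most $1.4997\cdot OPT+\eta L\cdot\spn(J)$.
\end{lemma}

Call a job \emph{tiny} if $s_j\le1/19$. The harmonic \emph{weight} of a tiny job is $w_j=19s_j/18$. A job with $s_j\in(\frac1{i+1},\frac1i]$ and $i\le18$ has weight $w_j=1/i$. For every integer $i\le18$,
\begin{equation}\label{eq:weight}
s_j\le\frac1i\quad\Longrightarrow\quad w_j\le\frac{i+1}{i}\,s_j .
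\end{equation}
The \emph{value} of a set $S$ of jobs is $V(S)=\sum_{j\in S}w_j\ell(I_j)$.

\subsection{Machines with compartments}

We use $20$ \emph{types} of machines, each divided into \emph{compartments}. A compartment $\rho$ accepts certain jobs, and an accepted job $j$ has a \emph{usage} $v_{j,\rho}\le1$.
\begin{itemize}
\item Type $i\le18$ has one compartment. It accepts the sizes in $(\frac1{i+1},\frac1i]$ and holds $i$ jobs at a time. The usage is $w_j$.
\item Type $19$ has one compartment. It accepts the tiny jobs and holds total size $1$ at a time. The usage is $w_j$.
\item Type $20$ has two compartments, each holding one job at a time, with usage $1$. The first accepts the \emph{hosts}, which are the jobs of size in $(\frac12,\frac{11}{18}]$. The second accepts the \emph{guests}, which are the jobs of size in $(\frac14,\frac7{18}]$.
\end{itemize}
A machine filled according to its type is feasible. If a compartment has no room for a job that it accepts, then its current usage is at least $1$. Hence accepted jobs whose total usage never exceeds $z$ can be put by First-Fit into the compartments $\rho$ of at most $z+1$ machines.

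For $S\subseteq J$, let $LP(S)$ be the optimum of the following linear program. The variable $y_{\tau,I}\ge0$ counts the machines of type $\tau$ that run during the interval $I$. The variable $x_{j,\rho,I}\ge0$ exists if $\rho$ accepts $j$ and $I_j\subseteq I$.
\begin{align*}
\min\ \sum_{\tau,I}\ell(I)\,y_{\tau,I}\qquad\text{s.t.}\qquad
&\sum_{\rho,I}x_{j,\rho,I}=1&&\text{for all }j\in S,\\
&\sum_{j:t\in I_j}v_{j,\rho}\,x_{j,\rho,I}\le y_{\tau,I}&&\text{for all }t,I,\tau\text{ and compartments }\rho\text{ of }\tau,\\
&y(t):=\sum_{\tau}\sum_{I\ni t}y_{\tau,I}\le4L&&\text{for all }t.
\end{align*}
In the \emph{harmonic solution}, each job $j$ gets its own $w_j$ machines, with interval $I_j$, of the type $\tau\le19$ that accepts it. This is feasible since $w_j\le2s_j$. Thus $LP(S)\le V(S)$.

\begin{lemma}\label{lem:lp}
If $L\ge L(\eta)$ for a suitable $L(\eta)$, we can compute in polynomial time a schedule of $S$ of cost at most $LP(S)+\eta L\cdot\spn(S)$.
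\end{lemma}
\begin{proof}
Solve the program and let $\eta'=\eta/200$. For each type $\tau$, regard the intervals $I$ with $y_{\tau,I}>0$ as jobs of size $y_{\tau,I}$. Apply Lemma~\ref{lem:repack} to them with parameter $\eta'$ and load bound $4L$. Let $\varphi_{I,c}$ be the share of $I$ in a resulting container $c$.

For each container $c$ of type $\tau$ and each compartment $\rho$ of $\tau$, make a bin $(\rho,c)$ with interval $H_c$. Give job $j$ the share $\sum_Ix_{j,\rho,I}\,\varphi_{I,c}$ in this bin. These shares sum to $1$, and they are positive only if $I_j\subseteq H_c$. The usage of the bin at time $t$ is at most $\sum_{I\ni t}y_{\tau,I}\varphi_{I,c}\le h_c$.

Each time lies in the intervals of at most $21C$ bins. Apply Lemma~\ref{lem:round} with parameter $\eta'$ twice: to the tiny jobs with their usages as sizes, and to the other jobs with unit sizes. The two sets use different bins, and in a bin used by the second set all jobs have the same usage. So we get an integral assignment in which the usage of $(\rho,c)$ never exceeds $(1+\eta')h_c+B$.

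The jobs of $c$ therefore fit on at most $(1+\eta')h_c+B+1$ machines, which are busy only in $H_c$. By (a), (b) and (d), the number of machines busy at $t$ is at most
\[
(1+\eta')\bigl(y(t)+20\cdot4\eta'L\bigr)+20C(B+1)\ \le\ y(t)+164\eta'L+20C(B+1).
\]
This is at most $y(t)+\eta L$ once $L\ge L(\eta):=C(B+1)/\eta'$. No machine is busy when no job of $S$ is alive, and the claim follows.
\end{proof}

\subsection{Instances of small value}

\begin{lemma}\label{lem:greedy}
In polynomial time we can schedule part of $J$ at some cost $Z$, leaving a set $S$, so that $Z+V(S)\le1.4997\cdot OPT$ whenever $V(J)\le1.648\cdot OPT$.
\end{lemma}
\begin{proof}
Start with $S=J$. For every interval $I$, apply Theorem~\ref{thm:ufp} to $S[I]$, with profits $w_j\ell(I_j)$ and accuracy $10^{-5}$, to get a feasible set $F_I$. Take the $I$ that maximizes $V(F_I)/\ell(I)$. If this ratio is at most $1$, stop. Otherwise put $F_I$ on a new machine, remove it from $S$, and repeat.

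Let $O=(1+10^{-5})OPT$. The maximal busy intervals of an optimal schedule have total length $OPT$ and split $S$ into feasible sets. So the ratio found is always at least $V(S)/O$. Let $f(x)=\min\{1,O/x\}$, which is nonincreasing. A step that lowers the value of $S$ from $x$ to $x'$ costs at most $(x-x')f(x)\le\int_{x'}^xf$. At the end $V(S)\le O$, so $V(S)=\int_0^{V(S)}f$. Altogether,
\[
Z+V(S)\le\int_0^{1.648\,O}f=(1+\ln1.648)\,O\le1.4997\cdot OPT,
\]
because $\ln1.648<0.4996$.
\end{proof}

\subsection{Instances of large value}

\begin{lemma}\label{lem:pair}
$\frac{13}{15}V(J)+\frac2{15}LP(J)\le1.628\cdot OPT$.
\end{lemma}
\begin{proof}
We turn an optimal schedule into a solution of the linear program, one machine at a time. Fix a machine. Form the bipartite graph on its hosts and guests in which a host and a guest are adjacent if their intervals meet. Delete the isolated guests, and call the other guests \emph{attached}.

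We claim that each component fits on one machine of type $20$. The hosts are pairwise disjoint, and while a host is alive at most one guest is. Consider a time $t$ at which no host is alive. A guest that is alive at $t$ and meets a later host contains the first time of the next host. So there is at most one such guest, and likewise at most one that meets an earlier host. Hence at most two attached guests are alive at $t$. If there are two, then one meets only earlier hosts, the other meets only later hosts, and no guest meets hosts on both sides of $t$. The two then lie in different components, which proves the claim.

Give each component one machine of type $20$, running during the union of its intervals. Treat all other jobs as in the harmonic solution. Whenever one of the type-$20$ machines runs, it has an alive job of size more than $1/4$. So the whole solution satisfies $y(t)\le4\,\load(J,t)\le4L$ and is feasible.

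Now fix a machine of the optimal schedule and a time $t$ at which it is busy. Let $\omega$ be the total weight of its jobs alive at $t$, and let $\omega+\Delta$ be its contribution to $y(t)$. Multiplying by $\ell_t$ and summing over all such machines and times turns $\omega$ into $V(J)$, and $\omega+\Delta$ into an upper bound on $LP(J)$. So it suffices to show
\[
\omega+\tfrac2{15}\Delta\le1.628 .
\]
If a host is alive, then $\Delta$ is minus the weight of the alive guest, or $0$ if there is none. Otherwise $\Delta$ is the sum of $1-w_j$ over the attached guests alive at $t$.

Suppose first that no alive job is larger than $1/2$. At most two are larger than $1/3$, and these have $w_j=\frac12\le\frac43s_j+\frac1{18}$. By \eqref{eq:weight}, $\omega\le\frac43+\frac19$. Also $\Delta\le2\cdot\frac23$, so $\omega+\frac2{15}\Delta<1.623$.

Otherwise, let $s>1/2$ and $s'$ be the two largest alive sizes, with $s'=0$ if only one job is alive. Only the job of size $s'$ can be a guest. The table covers all cases. When $s'>1/3$, the two largest jobs have weight $3/2$. The remaining jobs then have total size less than $\frac1{18}$, $\frac19$ and $\frac16$ in the first, third and fourth row respectively, and we apply \eqref{eq:weight} to them. When $s'\le1/3$, we apply \eqref{eq:weight} to all jobs but the largest.
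\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
s&s'&\omega\le&\Delta\le&\omega+\frac2{15}\Delta<\\\hline
(\frac{11}{18},1]&(\frac13,\frac7{18})&\frac32+\frac{19}{18}\cdot\frac1{18}&\frac12&1.626\\
(\frac{11}{18},1]&[0,\frac13]&1+\frac43\cdot\frac7{18}&\frac23&1.608\\
(\frac12,\frac{11}{18}]&(\frac7{18},\frac12)&\frac32+\frac{10}9\cdot\frac19&0&1.624\\
(\frac12,\frac{11}{18}]&(\frac13,\frac7{18}]&\frac32+\frac76\cdot\frac16&-\frac12&1.628\\
(\frac12,\frac{11}{18}]&(\frac14,\frac13]&1+\frac43\cdot\frac12&-\frac13&1.623\\
(\frac12,\frac{11}{18}]&[0,\frac14]&1+\frac54\cdot\frac12&0&1.626
\end{array}
\]
In every case the required inequality holds.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We return the cheaper of two schedules. The first applies Lemma~\ref{lem:greedy}, and then Lemma~\ref{lem:lp} to the remaining set $S$. Since $LP(S)\le V(S)$, it meets the bound if $V(J)\le1.648\cdot OPT$. The second applies Lemma~\ref{lem:lp} to all of $J$. If $V(J)>1.648\cdot OPT$, then Lemma~\ref{lem:pair} gives
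\[
LP(J)\le\tfrac12(15\cdot1.628-13\cdot1.648)\,OPT=1.498\cdot OPT,
\]
so the second schedule meets the bound.
\end{proof}

\section{The final algorithm}\label{sec:final}

Let $J$ be an arbitrary instance, and write $\lambda(t)=\load(J,t)$. We fix the absolute constants
\[
\eps=10^{-6},\qquad R=\eps^{-2},\qquad \eta=\frac{\eps}{2R^{1/\eps}},\qquad L^*=\lceil\max\{L(\eta),1/\eps\}\rceil .
\]
The algorithm tries every \emph{offset} $a\in\{0,\dots,1/\eps-1\}$ and keeps the best result. Given $a$, put $L_{-1}=0$ and $L_i=L^*R^{a+i/\eps}$ for $i\ge0$. Partition the jobs into \emph{bands}
\[
J_i=\Bigl\{j\in J:\ L_{i-1}<\min_{t\in I_j}\lambda(t)\le L_i\Bigr\},\qquad i\ge0 .
\]
By (F1), $\load(J_i)\le2L_i$. Moreover, jobs of $J_i$ are alive only at times with $\lambda(t)>L_{i-1}$. We schedule $J_0$ by Lemma~\ref{lem:low} with $k=2L_0/\eps+9L_0$. We schedule each other nonempty band $J_i$, on its own machines, by Lemma~\ref{lem:high} with $L=2L_i$, so that $\eta L=\eps L_{i-1}$. This takes polynomial time.

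For the analysis, fix an optimal schedule $\sigma^*$, and note that $\sigma^*(t)\ge\lambda(t)$. We write $[P]$ for $1$ if the condition $P$ holds, and for $0$ otherwise.

\begin{lemma}\label{lem:band}
Each band $J_i$ has a schedule $\sigma_i$ such that, for all $t$,
\[
\sigma_i(t)\ \le\ \min\{\sigma^*(t),\,2L_i/\eps\}+9L_i\cdot[\sigma^*(t)>L_i/\eps].
\]
\end{lemma}
\begin{proof}
Let $X=\{t:\sigma^*(t)\le L_i/\eps\}$. The jobs of $J_i$ that meet $X$ keep their machines from $\sigma^*$. By (F1), every machine that they keep busy at $t$ is busy at one of two times of $X$. This gives the first term. The other jobs of $J_i$ are alive only outside $X$, and by Lemma~\ref{lem:ff} they fit on $8L_i+1\le9L_i$ machines.
\end{proof}

In particular $\sigma_0(t)\le k$ for all $t$, as Lemma~\ref{lem:low} requires. Hence the cost of our schedule is at most $\sum_t\ell_tA(t)$, where
\[
A(t)=\sigma_0(t)+[\sigma_0(t)\ge2]+1.4997\sum_{i\ge1}\sigma_i(t)+\eps\sum_{i\ge1:\ L_{i-1}<\lambda(t)}L_{i-1}.
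\]

Call $t$ \emph{crowded} if $\sigma^*(t)>L^*$. If $t$ is not crowded, then $\lambda(t)\le L_0$ and $\sigma_0(t)\le\sigma^*(t)$. The two sums vanish, and
\begin{equation}\label{eq:quiet}
A(t)\le\sigma^*(t)+[\sigma^*(t)\ge2]\le\tfrac32\,\sigma^*(t).
\end{equation}

Let $Z^*$ be the cost of $\sigma^*$ at crowded times. Call $t$ \emph{critical} if $L_i<\lambda(t)\le RL_i$ for some $i\ge0$. Critical times are crowded, and each time is critical for at most one offset. So we may fix an offset for which the cost of $\sigma^*$ at critical times is at most $\eps Z^*$.

Let $t$ be crowded. We sum the bound of Lemma~\ref{lem:band} over the bands with $L_{i-1}<\lambda(t)$, since $\sigma_i(t)=0$ for the others. The $L_i$ grow geometrically, so the second terms add up to at most $18\eps\,\sigma^*(t)$. As for the first terms, one band has $L_i\ge\lambda(t)$ and contributes at most $\sigma^*(t)$. If $t$ is critical, one more band has $L_i<\lambda(t)\le RL_i$ and also contributes at most $\sigma^*(t)$. All the remaining bands have $L_i<\eps^2\lambda(t)$, and together they contribute at most $4\eps\lambda(t)$. Thus
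\[
\sum_{i\ge0}\sigma_i(t)\le\bigl(1+22\eps+[t\text{ is critical}]\bigr)\,\sigma^*(t).
\]
Moreover, $[\sigma_0(t)\ge2]\le1\le\eps\,\sigma^*(t)$, and the last term of $A(t)$ is at most $2\eps\,\sigma^*(t)$. Therefore
\begin{equation}\label{eq:crowded}
\sum_{t\text{ crowded}}\ell_tA(t)\le\bigl(1.4997\,(1+23\eps)+3\eps\bigr)Z^*\le\tfrac32\,Z^* .
\end{equation}
By \eqref{eq:quiet} and \eqref{eq:crowded}, the total cost is at most $\frac32\,OPT$. Together with the lower bound from bin packing, this proves our main result.

\begin{theorem}\label{thm:main}
Busy time scheduling with fixed intervals and arbitrary sizes has a polynomial-time $\frac32$-approximation algorithm. No smaller ratio is possible in polynomial time unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\section{Conclusions}\label{sec:conc}

Busy time scheduling of fixed intervals has the same absolute approximation threshold as bin packing, namely $3/2$. The constants in the running time are enormous, and it would be useful to have a practical algorithm with a comparable guarantee.

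The lower bound needs jobs of different sizes. For equal sizes, Theorem~\ref{thm:main} improves the ratio from $2$ to $3/2$, but the threshold remains undetermined. Our analysis loses the full factor only at times when the optimum runs exactly two machines, so these times are the natural next target. Another question is whether repacking helps for jobs with release times and deadlines.

\begin{thebibliography}{99}

\bibitem{AB03}
M.~Alicherry and R.~Bhatia.
Line system design and a generalized coloring problem.
In \emph{ESA}, 2003.

\bibitem{AHLMS11}
A.~Antoniadis, F.~H\"uffner, P.~Lenzner, C.~Moldenhauer, and A.~Souza.
Balanced interval coloring.
In \emph{STACS}, 2011.

\bibitem{AV17}
Y.~Azar and D.~Vainstein.
Tight bounds for clairvoyant dynamic bin packing.
In \emph{SPAA}, 2017.

\bibitem{BCS09}
N.~Bansal, A.~Caprara, and M.~Sviridenko.
A new approximation method for set covering problems, with applications to multidimensional bin packing.
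\emph{SIAM J. Comput.}, 39(4), 2009.

\bibitem{BFMMN21}
N.~Buchbinder, Y.~Fairstein, K.~Mellou, I.~Menache, and J.~Naor.
Online virtual machine allocation with lifetime and load predictions.
In \emph{SIGMETRICS}, 2021.

\bibitem{BKKRT04}
A.~L. Buchsbaum, H.~Karloff, C.~Kenyon, N.~Reingold, and M.~Thorup.
OPT versus LOAD in dynamic storage allocation.
\emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem{CKM17}
J.~Chang, S.~Khuller, and K.~Mukherjee.
LP rounding and combinatorial algorithms for minimizing active and busy time.
\emph{J. Scheduling}, 20(6), 2017.

\bibitem{F10}
M.~Flammini, G.~Monaco, L.~Moscardelli, H.~Shachnai, M.~Shalom, T.~Tamir, and S.~Zaks.
Minimizing total busy time in parallel scheduling with application to optical networks.
\emph{Theor. Comput. Sci.}, 411, 2010.

\bibitem{GGIK18}
W.~G\'alvez, F.~Grandoni, S.~Ingala, and A.~Khan.
Improved pseudo-polynomial-time approximation for strip packing.
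In \emph{FSTTCS}, 2016. Full version: arXiv:1801.07541.

\bibitem{GMW22}
F.~Grandoni, T.~M\"omke, and A.~Wiese.
A PTAS for unsplittable flow on a path.
In \emph{STOC}, 2022.

\bibitem{KKW22}
D.~Kar, A.~Khan, and A.~Wiese.
Approximation algorithms for Round-UFP and Round-SAP.
In \emph{ESA}, 2022. arXiv:2202.03492.

\bibitem{KSST10}
R.~Khandekar, B.~Schieber, H.~Shachnai, and T.~Tamir.
Minimizing busy time in multiple machine real-time scheduling.
In \emph{FSTTCS}, 2010.

\bibitem{KR05}
V.~Kumar and A.~Rudra.
Approximation algorithms for wavelength assignment.
In \emph{FSTTCS}, 2005.

\bibitem{LL85}
C.~C. Lee and D.~T. Lee.
A simple on-line bin-packing algorithm.
\emph{J. ACM}, 32(3), 1985.

\bibitem{LTC14}
Y.~Li, X.~Tang, and W.~Cai.
On dynamic bin packing for resource allocation in the cloud.
In \emph{SPAA}, 2014.

\bibitem{MSVWZ15}
G.~B. Mertzios, M.~Shalom, A.~Voloshin, P.~W.~H. Wong, and S.~Zaks.
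Optimizing busy time on parallel machines.
\emph{Theor. Comput. Sci.}, 562, 2015.

\bibitem{RT16}
R.~Ren and X.~Tang.
Clairvoyant dynamic bin packing for job scheduling with minimum server usage time.
In \emph{SPAA}, 2016.

\bibitem{WZ03}
P.~Winkler and L.~Zhang.
Wavelength assignment and generalized interval graph coloring.
In \emph{SODA}, 2003.

\end{thebibliography}

\end{document}
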